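\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\ind}{ind}
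\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[BF type invariant and symplectic cobordisms]{A Bauer--Furuta type invariant for all 4-manifolds with contact boundary, and its behavior under symplectic cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iida refined Kronheimer and Mrowka's invariant of a 4-manifold $X$ with contact boundary to a stable homotopy class when $b_3(X)=0$. We construct the refinement for every $X$ and prove a gluing formula for symplectic cobordisms and caps. For $b_3(X)\le 1$ the refinement is determined by the Bauer--Furuta invariant of a suitable capping of $X$. For $b_3(X)=2$ it can be nonzero and yet be annihilated by every cap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Iida}, Iida lifted Kronheimer and Mrowka's invariant $\mathfrak m(X,\xi,\s)$ \cite{KM97} of a 4-manifold with contact boundary to the stable stem $\pi^{st}_{d(\s)}$. Here $\s$ belongs to the set $\spinc(X,\xi)$ of $\spinc$ structures identified on the boundary with that of $\xi$, and $d(\s)$ is the virtual dimension of the moduli space on the manifold $X^+$ with conical ends. His construction needs $H^1(X,\partial X;\R)=0$, that is, $b_3(X)=0$. This forces the boundary to be connected, and the later work on the invariant \cite{IT, IMT, IKT} stays under the same hypothesis. We remove it.

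\begin{thm}\label{main}
Let $X$ be a compact oriented 4-manifold without closed components, let $\xi$ be a contact structure on $\partial X$, and let $\s\in\spinc(X,\xi)$. Finite dimensional approximation on $X^+$ gives a virtual vector bundle $\ind\ell$ of rank $d(\s)-b_3(X)$ over the torus $T=H^1(X,\partial X;\R)/H^1(X,\partial X;\Z)$, and a stable cohomotopy class of its Thom spectrum
\[
\Psi(X,\xi,\s)\in\Pi(X,\xi,\s):=\pi^0_{st}(T^{\ind\ell}).
\]
The groups arising from different auxiliary choices are canonically isomorphic, and these isomorphisms preserve $\Psi$. If $b_3(X)=0$, then $\Psi$ is Iida's invariant. If $d(\s)=0$, then $\Pi(X,\xi,\s)\cong\Z$ and $\Psi=\pm\mathfrak m(X,\xi,\s)$.
\end{thm}

Next we describe how $\Psi$ changes when a symplectic piece is attached. A \emph{symplectic cobordism} from $(Y,\xi)$ to $(Y',\xi')$ will mean a compact symplectic manifold $(W,\omega)$ with $\partial W=-Y\sqcup Y'$, which is strongly concave along $Y$ and satisfies $\omega|_{\xi'}>0$. Either end may be empty, and $W$ is a \emph{cap} if $Y'=\emptyset$. Let $Y=\partial X$ and suppose that $X'=X\cup_YW$ is connected. Extension by the canonical $\spinc$ structure $\s_\omega$ defines
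\[
\iota:\spinc(X,\xi)\to\spinc(X',\xi').
\]
We call $\s'\in\spinc(X',\xi')$ \emph{non-positive} if $\s'|_W-\s_\omega\in H^2(W,Y';\Z)$ is dual to a closed 2-cycle of symplectic area at most zero. Every element of the image of $\iota$ is non-positive. When $X'$ is closed, $\Psi(X',\xi',\s')\in\Pi(X',\xi',\s')$ stands for the $S^1$-equivariant Bauer--Furuta invariant \cite{BF}, which we also write as $BF(X',\s')$. We put $\Psi(\emptyset)=1\in\Z$.

\begin{thm}\label{gluing}
There are homomorphisms $\iota_*:\Pi(X,\xi,\s)\to\Pi(X',\xi',\iota\s)$, induced by the map $H^1(X,\partial X)\to H^1(X',\partial X')$ and by excision of index bundles, such that for every non-positive $\s'$
\[
\Psi(X',\xi',\s')=\sum_{\iota\s=\s'}\iota_*\Psi(X,\xi,\s).
\]
Only finitely many terms are nonzero.
\end{thm}

For the integer invariant and $Y,Y'\neq\emptyset$, this formula on the image of $\iota$ is the excision theorem of Mrowka and Rollin \cite[Theorem D and the remarks after it]{MR}. Echeverria \cite{Ech} proved a version in monopole Floer homology, and Lin \cite{Lin} observed that its proof applies to caps. For $X=\emptyset$ the formula expresses the theorems of Taubes \cite{Tau} and of Kronheimer and Mrowka \cite[Theorem 1.1]{KM97}. At the level of stable homotopy, the closest result is the gluing theorem of Iida and Taniguchi \cite{IT}. It factors Iida's invariant through the Floer spectrum of $\partial X$ when $\partial X$ is a rational homology sphere and $b_1(X)=0$.

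\begin{cor}\label{consequences}
The following hold with no condition on $b_3$.
\begin{enumerate}
\item If $(X,\omega)$ is a connected weak symplectic filling, then $\Psi(X,\xi,\s_\omega)$ generates $\Pi\cong\Z$, and $\Psi(X,\xi,\s_\omega+e)=0$ whenever $e\ne0$ and $[\omega]\cdot e\le0$.
\item If $W$ consists of Weinstein 1- and 2-handles, then $\iota_*$ is an isomorphism and takes $\Psi(X,\xi,\s)$ to $\Psi(X',\xi',\iota\s)$.
\item $\Psi$ takes boundary connected sums to smash products.
\item If $X_1$ is closed and connected with $b_1(X_1)=0$, and $X_2$ is connected with contact boundary, then
\[
\Psi(X_1\#X_2,\xi,\s_1\#\s_2)=\pm\widetilde{BF}(X_1,\s_1)\wedge\Psi(X_2,\xi,\s_2),
\]
where $\widetilde{BF}$ is the non-equivariant Bauer--Furuta invariant.
\end{enumerate}
\end{cor}

By Theorem \ref{gluing}, $\Psi$ determines $BF(X\cup W,\iota\s)$ for every cap $W$. It is natural to ask whether $\Psi$ contains any more information. In the range of Iida's construction, and somewhat beyond it, it does not.

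\begin{thm}\label{faithful}
Let $X$ be connected with contact boundary $\xi$, and let $d\ge0$. Suppose that $b_3(X)\le1$ or $d\le2$. Then there is a simply connected cap $W$ such that, for every $\s$ with $d(\s)=d$, the homomorphism $\iota_*$ is split injective and
\[
BF(X\cup W,\iota\s)=\iota_*\Psi(X,\xi,\s).
\]
\end{thm}

Both bounds are sharp. In the first remaining case, the extended invariant detects a class that every cap loses.

\begin{thm}\label{stronger}
Let $\Sigma$ be the closed oriented surface of genus $3$, and let
\[
X=\bigl(\Sigma\times(T^2\setminus\mathring D^2)\bigr)\,\#\,K3\,\#\,K3\,\#\,K3,
\]
so that $b_3(X)=2$. There are a contact structure $\xi$ on $\partial X$ and $\s\in\spinc(X,\xi)$ with $d(\s)=3$ and $\Psi(X,\xi,\s)\neq0$, such that $BF(X\cup W,\iota\mathfrak t)=0$ for every cap $W$ of $\xi$ and every $\mathfrak t\in\spinc(X,\xi)$.
\end{thm}

There are two difficulties. First, when $b_3(X)>0$, the gauge transformations that preserve the Coulomb slice move the spinor $\Phi_0$ on the end, and this spinor enters the linear part of the equation. We use instead a slice whose residual gauge group is supported away from $\Phi_0$. Second, the finite dimensional approximations for $X$ and $X'$ use unrelated global slices and weights, and for closed $X'$ they also have different symmetries. We therefore identify $\Psi$ with a twisted framed bordism class of the moduli space, and follow this class through the gluing. The estimates use the methods of Taubes, Kronheimer--Mrowka and Mrowka--Rollin. We prove them in a form that covers closed and noncompact manifolds together.

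Section 2 fixes the settings. In Section 3 we prove the estimates and construct $\Psi$. Section 4 contains the comparison with the earlier invariants, the gluing formula and its applications.

\section{Settings}

Manifolds are smooth. Contact structures are cooriented and positive.

\subsection{Geometric settings}\label{geom}
An almost K\"ahler 4-manifold has a canonical $\spinc$ structure, with $S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$. It has a canonical configuration $\gamma_0=(A_0,\Phi_0)$, with $\Phi_0=(1,0)$ and $D^+_{A_0}=\sqrt2(\bar\partial+\bar\partial^*)$. We call $\frac12F^+_{A_0^t}-\rho^{-1}(\Phi_0\Phi_0^*)_0$ the canonical perturbation, where $\rho$ is Clifford multiplication.

Let $Y=\partial X$. As in \cite{KM97}, a contact form $\theta$ and a compatible complex structure on $\xi$ make $(0,\infty)\times Y$ an almost K\"ahler cone, with
\[
g_0=ds^2+s^2g_Y,\qquad\omega_0=\tfrac12d(s^2\theta).
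\]
Put $X^+=X\cup([1,\infty)\times Y)$. A \emph{structure} on $X^+$ consists of these choices, a closed 2-form $\omega$, a metric $g$ and an imaginary self-dual form $\p$. Outside a compact set we require that
\begin{itemize}
\item $\omega=\omega_0+\varpi$, where $\varpi$ is pulled back from $Y$, so that $|\varpi|_{g_0}=O(s^{-2})$;
\item $g$ is the $\omega$-compatible metric obtained from $g_0$ by polar decomposition;
\item $\p$ is the canonical perturbation.
\end{itemize}
The structure is \emph{conical} if these conditions hold on all of $[1,\infty)\times Y$ with $\varpi=0$. The successive choices range over convex sets. Hence two structures are joined by a smooth path, which is unique up to homotopy. For closed $X$ we put $X^+=X$, and the conditions are empty.

We fix a smooth function $\sigma\ge0$ on $X^+$ which is a positive multiple of $s$ near infinity, and write $K_r=\{\sigma\le r\}$. For a conical structure we take $\sigma=s$ on the cone and $\sigma\le1$ on $X$.

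\subsection{Analytic settings}
Given $\s\in\spinc(X,\xi)$, extend $\gamma_0$ from the end to $X^+$. Then
\[
d(\s)=\langle e(S^+,\Phi_0),[X,\partial X]\rangle .
\]
Fix $l\ge4$, and write $L^2_{l,\kappa}=e^{-\kappa\sigma}L^2_l$ for $\kappa\geq 0$. Put
\[
\Con_\kappa=\gamma_0+L^2_{l,\kappa}(i\Lambda^1\oplus S^+),\qquad
\G_\kappa=\{u:X^+\to S^1\mid 1-u\in L^2_{l+1,\kappa}\}.
\]
We omit $\kappa$ when it is zero, and set $\B=\Con/\G$. If $X$ is closed, we remove the reducible configurations from $\B$. The moduli space $M(\s)\subset\B$ is the zero set of
\[
\F(A,\Phi)=\bigl(\tfrac12F^+_{A^t}-\rho^{-1}(\Phi\Phi^*)_0-\p,\ D^+_A\Phi\bigr).
\]
We have $\F(\gamma+v)=\F(\gamma)+\cD_\gamma v+Q(v)$, where $Q$ is pointwise quadratic. For $\gamma=(A,\Phi)$ put
\[
\delta_\gamma f=(-df,f\Phi),\qquad L_\gamma=\cD_\gamma\oplus\delta_\gamma^*,
\]
using the unweighted adjoint. The operators $L_\gamma$ descend to a family $L$ over $\B$. A solution is \emph{regular} if $L_\gamma$ is onto.

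On an almost K\"ahler region, any $\spinc$ structure is the canonical one twisted by a line bundle $E$. Write $A=A_0\otimes B$ and $\Phi=(\alpha,\beta)$. For the canonical perturbation the equation reads
\begin{equation}\label{AK}
\bar\partial_B\alpha+\bar\partial_B^*\beta=0,\qquad F_B^{0,2}=\tfrac12\bar\alpha\beta,\qquad i\Lambda F_B=\tfrac12(1-|\alpha|^2+|\beta|^2),
\end{equation}
where $F\wedge\omega=(\Lambda F)\,\mathrm{vol}$. Let $N:\Lambda^{1,0}\to\Lambda^{0,2}$ be the Nijenhuis component of $d$, so that $(db)^{0,2}=\bar\partial b^{0,1}+Nb^{1,0}$ for a 1-form $b$. The energy density is
\[
\cE=|d_B\alpha|^2+(1-|\alpha|^2)^2+|\beta|^2 .
\]
Where $|\alpha|\ge\frac12$, we can trivialize $E$ by $\alpha/|\alpha|$. In this \emph{unitary gauge} the configuration is $\gamma_0+v$, with $v=(a,|\alpha|-1,\beta)$ and $|v|^2\le4\cE$.

\subsection{Twisted framed bordism}
Let $\zeta$ be a stable real vector bundle over a connected space $S$. Denote by $\Omega_k(S;\zeta)$ the bordism group of closed $k$-manifolds $P$ with a map $f:P\to S$ and a stable isomorphism $TP\cong f^*\zeta$. These are the homotopy groups of the Thom spectrum of $-\zeta$, normalized to rank zero. They form a $\pi^{st}_*$-module which depends, up to isomorphism, only on the spherical fibration of $\zeta$. The class $\pt$ of a point generates $\Omega_0$, which is $\Z$ if $\zeta$ is orientable.

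For a family $L$ of Fredholm operators we write $\Omega_k(S;L)=\Omega_k(S;\ind L)$. Over a compact parameter space, $\ind L$ is represented by $\ker(L+j)-\R^m$, where $j$ is a bundle map from $\R^m$ to the target such that $L+j$ is onto. A compact regular moduli space of dimension $d$ has $TM=\ker L$, and so defines $[M]\in\Omega_d(\B;L)$. This is the classical degree of Elworthy and Tromba; see \cite{AR}.

\begin{lem}\label{kill}
Let $P$ be a closed connected stably parallelizable $k$-manifold, and let $f:P\to S$. Suppose that $f^*\zeta$ is trivial outside a disc, with clutching function $x\in\pi_{k-1}(SO)$. Then $J(x)\pt=0$ in $\Omega_{k-1}(S;\zeta)$, where $J$ is the $J$-homomorphism.
\end{lem}
\begin{proof}
Make $f$ constant on the disc. Over the complement of the disc, identify $TP$ with $f^*\zeta$ by a framing of $P$ and the given trivialization. The boundary of this complement maps to a point. It is $S^{k-1}$ with its bounding framing twisted by $x$, and so represents $\pm J(x)\pt$.
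\end{proof}

\section{Construction}

\subsection{Fredholmness of the linearized Seiberg--Witten map}
Norms without a subscript are $L^2$ norms.

\begin{lem}\label{coercive}
There is a universal constant $c$ with the following property. On an almost K\"ahler region with $|N|\le\frac14$, every compactly supported $v=(a,\phi,\beta)$ satisfies $\|v\|\le c\|L_{\gamma_0}v\|$. If $\phi$ is real, then $\|v\|\le c\|\cD_{\gamma_0}v\|$.
\end{lem}
\begin{proof}
Put $b=d\phi+a$. By \eqref{AK}, the components of $\cD_{\gamma_0}v$ are constant multiples of
\[
w_1=b^{0,1}+\bar\partial^*\beta,\qquad w_2=(db)^{0,2}-\tfrac12\beta,\qquad w_3=i\Lambda da+\re\phi .
\]
Integration by parts gives
\begin{align*}
\|w_1\|^2&\ge\|b^{0,1}\|^2+\|\beta\|^2+2\re\langle w_2-Nb^{1,0},\beta\rangle,\\
\|b^{1,0}\|^2-\|b^{0,1}\|^2&=\int ib\wedge\bar b\wedge\omega=2\langle\re\phi,w_3\rangle-2\|\re\phi\|^2 .
\end{align*}
Therefore
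\[
\|b\|^2+2\|\re\phi\|^2+2\|\beta\|^2\le2\|w_1\|^2-4\re\langle w_2-Nb^{1,0},\beta\rangle+2\langle\re\phi,w_3\rangle .
\]
The term with $N$ is at most $\|b\|\|\beta\|$, so $\|\cD_{\gamma_0}v\|$ controls $b$, $\re\phi$ and $\beta$. If $\phi$ is real, then $|a|\le|b|$ and we are done. In general put $\psi=i\im\phi$. Then $a=i\im b-d\psi$, and
\[
\langle\delta^*_{\gamma_0}v,\psi\rangle=\|d\psi\|^2+\|\psi\|^2-\langle i\im b,d\psi\rangle .
\]
This controls $\psi$, $d\psi$ and $a$.
\end{proof}

\begin{lem}\label{agmon}
Let $\sigma\geq 0$ be a proper function with $|d\sigma|\le C_0$, and suppose that $\{\sigma\ge r\}$ is almost K\"ahler with $|N|\le\frac14$. There are a universal $\epsilon_0>0$, and $\kappa_0,C>0$ depending only on $C_0$, with the following property. Let $v$ be $C^1$ and square integrable on $\{\sigma\ge r\}$. Suppose that $|L_{\gamma_0}v|\le\epsilon_0|v|$, or that $|\cD_{\gamma_0}v|\le\epsilon_0|v|$ and $\phi$ is real. Then
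\[
\|e^{4\kappa_0\sigma}v\|\le Ce^{4\kappa_0r}\|v\|.
\]
\end{lem}
\begin{proof}
Take $\epsilon_0=1/(2c)$. Lemma \ref{coercive}, applied to $fv$, gives $\|fv\|\le c'\|\,|df|\,v\|$ for compactly supported $f$, with $c'$ universal. Since $v\in L^2$, this extends to bounded Lipschitz functions $f$ that vanish for $\sigma\le r$. Take $f=\min(\sigma-r,1)\,e^{4\kappa_0\min(\sigma,t)}$, where $8c'C_0\kappa_0\le1$. Absorb the derivative of the exponential into the left side, and let $t\to\infty$.
\end{proof}

\begin{prop}\label{fredholm}
Let $X$ have no closed component, and decrease $\kappa_0$ if necessary. For $\gamma\in\Con$ and $0\le\kappa\le\kappa_0$, the operator $L_\gamma:L^2_{l,\kappa}\to L^2_{l-1,\kappa}$ is Fredholm of index $d(\s)$, and its kernel does not depend on $\kappa$. The operator $\delta_\gamma^*\delta_\gamma:L^2_{l+1,\kappa}\to L^2_{l-1,\kappa}$ is invertible.
\end{prop}
\begin{proof}
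Far out on the end, $L_\gamma-L_{\gamma_0}$ is a small term of order zero. Lemma \ref{coercive}, a cut-off and the elliptic estimate give, for some $r$,
\begin{equation}\label{semi}
\|v\|_{L^2_l}\le C\bigl(\|L_\gamma v\|_{L^2_{l-1}}+\|v\|_{L^2(K_r)}\bigr).
\end{equation}
The same holds for $e^{\kappa\sigma}L_\gamma e^{-\kappa\sigma}$. These operators are thus semi-Fredholm, and their index is constant as $\kappa$, $\gamma$ and the structure vary. For a conical structure and $\kappa=0$ the operator is Fredholm of index $d(\s)$, by \cite[Theorem 3.3]{KM97}. Elements of the kernel decay by Lemma \ref{agmon}.

Since $|\Phi|\to1$ at infinity, the Poincar\'e inequality on a large $K_r$ gives $\|f\|\le C\|\delta_\gamma f\|$. So $\delta^*_\gamma\delta_\gamma=\Delta+|\Phi|^2$ is invertible for $\kappa=0$. For $\kappa|d\sigma|\le\frac12$ its conjugate is still coercive outside a compact set, and hence Fredholm of index zero. It is injective because $L^2_{l+1,\kappa}\subset L^2_{l+1}$.
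\end{proof}

\subsection{Uniform decay and compactness}
Consider a family of manifolds $Z=X^+$, possibly closed. Each is given with a structure, a function $\sigma$ and an element of $\spinc(X,\xi)$. We call the family \emph{uniform} if the following hold, with constants and rates of convergence common to all members.
\begin{enumerate}
\item[(U1)] On $\{\sigma\ge\sigma_0\}$ the pair $(g,\omega)$ is almost K\"ahler and $\p$ is canonical. The injectivity radius is bounded below. The curvature, $\omega$, $d\sigma$ and $\p$ are bounded with all their derivatives.
\item[(U2)] As $\sigma\to\infty$, the injectivity radius tends to infinity, and the curvature and $\nabla\omega$ tend to zero. Also $\mathrm{vol}(K_r)\le Cr^4$ for $r\ge1$.
\item[(U3)] There is a $\spinc$ connection $A_1$, canonical outside a compact set, with $|F_{A_1^t}|\le C$. Writing $A_1=A_0\otimes B_1$ on $\{\sigma\ge\sigma_0\}$, we have $\|F_{B_1}\|\le C$ and $\int iF_{B_1}\wedge\omega\le C$.
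\end{enumerate}
A smooth compact family of structures on a fixed $(X^+,\s)$ is uniform.

\begin{thm}\label{decay}
For a uniform family there are constants $r_0$ and $C_k$ such that every solution on every member has the following properties. The $k$-th covariant derivatives of $F_{A^t}$ and $\Phi$ are bounded by $C_k$. On $\{\sigma\ge r_0\}$ we have $|\alpha|\ge\frac12$, and in the unitary gauge
\[
|\nabla^kv|\le C_ke^{-2\kappa_0\sigma}.
\]
\end{thm}
\begin{proof}
\emph{Step 1: local bounds.} The Weitzenb\"ock formula gives $\Delta|\Phi|^2\le C|\Phi|^2-|\Phi|^4$. By the maximum principle, $|\Phi|$ and hence $|F^+_{A^t}|$ are uniformly bounded. Given in addition a bound for $F_{A^t}$ in $L^2$ of unit balls, the usual bootstrapping in local Coulomb gauges bounds all covariant derivatives of $F_{A^t}$ and $\Phi$. It then also bounds all derivatives of $v$ where $|\alpha|\ge\frac12$.

\emph{Step 2: small energy density implies decay.} In the unitary gauge we have $\cD_{\gamma_0}v=-Q(v)$. So there is a universal $\epsilon>0$ such that $\cE\le\epsilon$ implies $|\alpha|\ge\frac12$ and $|\cD_{\gamma_0}v|\le\epsilon_0|v|$. Suppose that $\cE\le\epsilon$ and $|N|\leq\frac14$ on $\{\sigma\ge r\}$, that $\cE$ is integrable there, and that the derivative bounds of Step 1 hold. Lemma \ref{agmon} bounds $\|e^{4\kappa_0\sigma}v\|$. On unit balls, interpolation gives $\|v\|_{C^k}\le C\|v\|_{L^2}^{1/2}$. The asserted decay follows, with constants that depend on $r$, on $\int\cE$ and on the derivative bounds. In particular, each individual solution decays exponentially.

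\emph{Step 3: the energy is bounded.} Put $b=d_B\alpha$, so that $d_Bb=F_B\alpha$. Let $\chi$ have compact support in an almost K\"ahler region with $|N|\le\frac14$. Integrate by parts and use \eqref{AK}. Up to errors bounded by $C\int|\chi||d\chi||\Phi||b|$, we get
\begin{align*}
\int\chi^2\bigl(|b^{1,0}|^2-|b^{0,1}|^2\bigr)&=\int\chi^2|\alpha|^2\,i\Lambda F_B,\\
\int\chi^2|b^{0,1}|^2&=\int\chi^2\bigl(-\tfrac12|\alpha|^2|\beta|^2+\re\langle Nb^{1,0},\beta\rangle\bigr).
\end{align*}
Add twice the second line to the first, and use the last equation of \eqref{AK}. Up to errors of the same form,
\begin{multline*}
\int\chi^2\Bigl(|b|^2+\tfrac12(1-|\alpha|^2)^2+\tfrac12(1+|\alpha|^2)|\beta|^2\Bigr)\\
=\int\chi^2\bigl(i\Lambda F_B+2\re\langle Nb^{1,0},\beta\rangle\bigr).
\end{multline*}
This is Taubes' identity \cite{Tau}. It implies
\begin{equation}\label{energy}
\frac18\int\chi^2\cE\le\int\chi^2\,iF_B\wedge\omega+C\int|d\chi|^2|\Phi|^2 .
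\end{equation}

Choose $r_1\ge\sigma_0$, uniformly, such that $|N|\le\frac14$ for $\sigma\ge r_1$. By Step 2, \eqref{energy} remains true for a function $\chi$ of $\sigma$ which is $0$ on $K_{r_1}$ and $1$ outside $K_{r_1+1}$. Write $A=A_1+a$ in a gauge in which $a$ decays exponentially. Since $\omega$ is closed on all of $Z$, we have $\int da\wedge\omega=\int da\wedge da=0$. Hence
\[
\int\chi^2\,iF_B\wedge\omega\le C-\int(1-\chi^2)\,i\,da\wedge\omega\le C+C\|da\|.
\]
Moreover $|F_B^+|^2\le C\cE$ by \eqref{AK} and Step 1, so
\[
\|da\|^2=2\|d^+a\|^2\le C+C\int\chi^2\cE .
\]
With \eqref{energy}, these inequalities bound $\int\chi^2\cE$ and $\|da\|$ uniformly. The derivative bounds of Step 1 are therefore uniform.

\emph{Step 4: the energy density is uniformly small far out.} Otherwise there are solutions and points $x_n$ with $\sigma(x_n)\to\infty$ and $\cE(x_n)\ge\epsilon$. By (U2) and Step 3, a subsequence converges around $x_n$, modulo gauge, to a solution of \eqref{AK} on flat $\C^2$. The limit has bounded derivatives, $\int\cE<\infty$ and $\cE(0)\ge\epsilon$. Being Lipschitz and integrable, $\cE$ tends to zero at infinity. By Step 2, $b$ and $F_B$ decay exponentially. So the identity of Step 3 holds on $\C^2$ with $\chi=1$, $N=0$ and no error. Its right side $\int iF_B\wedge\omega$ vanishes, because $\omega$ has a primitive of linear growth. Thus $\cE=0$, a contradiction.

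Step 2 now applies with uniform constants.
\end{proof}

\begin{cor}\label{compact}
Let $Z_n$ belong to a uniform family. Suppose that $K_{R_n}\subset Z_n$ is identified, with its structure, with $K_{R_n}\subset X^+$, where $R_n\to\infty$. Suppose that the $\spinc$ structures all have the same restriction to $X$. Let $\gamma_n$ be a solution on $Z_n$. After passing to a subsequence, there are $\s\in\spinc(X,\xi)$ and a solution $\gamma\in\Con_{\kappa_0}$ for $\s$ such that:
\begin{enumerate}
\item the $\spinc$ structure of $Z_n$, relative to its end, is the extension of $\s$ by the canonical one;
\item after gauge transformations, $\gamma_n\to\gamma$ in $C^\infty_{loc}$, and $\gamma_n$ is in the unitary gauge on $\{\sigma\ge r_0+1\}$.
\end{enumerate}
In particular $M(\s)$ is compact, even in the topology of $\Con_{\kappa_0}/\G_{\kappa_0}$. So is the moduli space of a path of structures.
\end{cor}
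\begin{proof}
By the derivative bounds, a subsequence converges smoothly on $K_{r_0+2}$ in suitable gauges. On $\{r_0\le\sigma\le r_0+2\}$, the sections $\alpha_n/|\alpha_n|$ converge to a unit section $w$ of $E$. Further gauge transformations, converging to $1$, make them equal to $w$ for $\sigma\ge r_0+1$. These gauges are then joined to the unitary gauges by the single transition function $w$, which defines $\s$. Since $\alpha_n\to1$ at infinity, the unitary gauge differs on the end from the given trivialization by an element of $\G$. This proves (1). Assertion (2) follows from Theorem \ref{decay} and the Arzel\`a--Ascoli theorem.

For the last statements take $Z_n=X^+$, with a constant or convergent sequence of structures. The uniform decay upgrades local convergence to convergence in $L^2_{l,\kappa_0}$.
\end{proof}

\subsection{The bordism class of the moduli space}
Let $X$ have no closed component. Fix a ball in each component, and vary $\p$ inside these balls. Suppose that, at a solution, $(\mu,\psi,f)\in\ker L_\gamma^*$ is orthogonal to all these variations. Here $\mu$ is a self-dual form and $\psi$ is a spinor. Since $\cD_\gamma\delta_\gamma=0$, we have $\delta_\gamma f=0$, so $f=0$. On the balls $\mu=0$. The 1-form component of $\cD_\gamma^*(\mu,\psi)=0$ then gives $\psi=0$ on the dense subset of the balls where $\Phi\ne0$. By unique continuation, $(\mu,\psi,f)=0$.

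By the Sard--Smale theorem, all $M(\s)$ are regular for generic $\p$. Corollary \ref{compact} gives a class
\begin{equation}\label{class}
[M(\s)]\in\Omega_{d(\s)}(\B;L).
\end{equation}
Along a path of structures the bundles can be identified by isometries with bounded derivatives, preserving $\Phi_0$ on the end. The operators $L$ then form a homotopy of Fredholm families. This identifies the groups in \eqref{class}, and the identification is canonical because the path is unique up to homotopy. A generic path has a compact regular moduli space, which is a bordism. So \eqref{class} is independent of the structure.

\subsection{The global slice theorem}
Fix a conical structure and $0<\kappa\le\kappa_0$. Take $\gamma_0$ canonical on the whole cone, with $\Phi_0|_X$ supported in a collar. Choose smooth maps $u_1,\dots,u_b:X^+\to S^1$ which equal $1$ on the support of $\Phi_0$ and represent a basis of $H^1(X,\partial X;\Z)$. Let $\Gamma$ be the group they generate, and let $\cH$ be the real span of the forms $u_i^{-1}du_i$. Then $\cH/\Gamma=T$, and $\Gamma$ fixes $\Phi_0$. Choose a closed complement $V$ of $\ker d$ in $L^2_{l,\kappa}(i\Lambda^1)$, and put
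\[
\cS=\gamma_0+\bigl(\cH\oplus V\oplus L^2_{l,\kappa}(S^+)\bigr),\qquad\cV=\cS/\Gamma .
\]
The space $\cV$ is a Hilbert bundle over $T$.

\begin{prop}\label{slice}
The map $\cV\to\Con_\kappa/\G_\kappa$ is a diffeomorphism. The map $\cV\to\B$ is a weak homotopy equivalence, and identifies the zero set of $\F$ with $M(\s)$.
\end{prop}
\begin{proof}
Let $a\in L^2_{l,\kappa}(i\Lambda^1)$ be closed. On the cone put $f(s,y)=-\int_s^\infty a(\partial_t)\,dt$. Since $a$ decays exponentially in $C^1$, we have $df=a$ there. The weight $w(s)=s^{3/2}e^{\kappa s}$ satisfies $w(s)/w(t)\le e^{-\kappa(t-s)}$ for $t\ge s$. Young's inequality therefore gives $\|e^{\kappa s}f\|\le\kappa^{-1}\|e^{\kappa s}a\|$. So $a$ differs from a compactly supported closed form by an element of $dL^2_{l+1,\kappa}$.

If $df\in\cH$ and $f\in L^2$, then $f$ vanishes on the end. Thus $df$ is zero in $H^1(X,\partial X)$, and $df=0$. We conclude that
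\begin{equation}\label{hodge}
L^2_{l,\kappa}(i\Lambda^1)=\cH\oplus V\oplus dL^2_{l+1,\kappa}(i\Lambda^0),
\end{equation}
with $d$ injective.

An element of $\G_\kappa$ tends to $1$ at infinity, so it has a class in $H^1(X,\partial X;\Z)$. If this class is zero, it has a unique logarithm tending to zero. Hence $\G_\kappa=\Gamma\times\exp L^2_{l+1,\kappa}$, and \eqref{hodge} proves the first assertion. In the same way $\G=\Gamma\times\exp L^2_{l+1}$. Both $\cS$ and $\Con$ are contractible, and the actions are free with local slices, so $\cV\to\B$ is a weak equivalence. Finally, an element of $\G$ that relates two points of $\Con_\kappa$ lies in $\G_\kappa$. The last assertion now follows from Corollary \ref{compact}.
\end{proof}

\subsection{Finite dimensional approximation}
The map $\F$ descends to a fiber-preserving map from $\cV$ to the Hilbert bundle $(\cH\times L^2_{l-1,\kappa}(i\Lambda^+\oplus S^-))/\Gamma$. By Kuiper's theorem we write the latter as $T\times\cW$. Over $h\in\cH$ we have $\F=\ell+\cQ$, where
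\[
\ell(v)=\cD_{(A_0+h,\Phi_0)}v,\qquad\cQ(v)=\F(A_0+h,\Phi_0)+Q(v).
\]
As in \cite{Iida}, $Q$ factors through the compact inclusion $L^2_{l,2\kappa}\subset L^2_{l-1,\kappa}$. So $\cQ$ is a compact map with compact derivative.

For $\gamma\in\cS$, \eqref{hodge} splits the domain of $L_\gamma$ as $T_\gamma\cS\oplus\delta_\gamma L^2_{l+1,\kappa}$. In this splitting
\[
L_\gamma=\begin{bmatrix}\cD_\gamma|_{T_\gamma\cS}&\cD_\gamma\delta_\gamma\\ \delta_\gamma^*&\delta_\gamma^*\delta_\gamma\end{bmatrix}.
\]
The lower right entry is invertible. The upper right entry $f\mapsto(0,fD^+_A\Phi)$ is compact, and vanishes at solutions. So $\cD_\gamma|_{T_\gamma\cS}$ is Fredholm, and scaling the off-diagonal entries to zero identifies its index bundle with $\ind L$. At solutions this preserves surjectivity and identifies the kernels. By Proposition \ref{fredholm}, the weight affects none of these. The operator $\cD_\gamma|_{T_\gamma\cS}$ differs from $0_{\cH}\oplus\ell$ by a compact operator. Hence $\ell$ is Fredholm, $\ind L\cong\cH\oplus\ind\ell$, and the Pontryagin--Thom construction gives
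\begin{equation}\label{PT}
\Omega_{d(\s)}(\B;L)\cong\Omega_{d(\s)}(T;\cH\oplus\ind\ell)\cong\pi^0_{st}(T^{\ind\ell}).
\end{equation}

Choose increasing finite dimensional subspaces $\cW_n\subset\cW$ with dense union, with orthogonal projections $P_n$. For large $n$ the space $\cW_n$ is transverse to $\ell$ in every fiber, and $\cV_n=\ell^{-1}(\cW_n)$ is a vector bundle. Let $D\subset\cV$ be a disc bundle whose interior contains the compact set $\F^{-1}(0)$.

\begin{prop}\label{approx}
For large $n$, the map $\ell+P_n\cQ$ is a map of pairs
\[
(D\cap\cV_n,\ \partial D\cap\cV_n)\to(\cW_n,\ \cW_n\setminus\{0\}).
\]
Its class $\Psi(X,\xi,\s)\in\pi^0_{st}(T^{\ind\ell})$ corresponds to \eqref{class} under \eqref{PT}.
\end{prop}
\begin{proof}
Put $\F_{n,t}=\ell+(1-t+tP_n)\cQ$ for $t\in[0,1]$. Suppose that $v_n\in D$ and $\F_{n,t_n}(v_n)\to0$. Along a subsequence $\cQ(v_n)$ converges, so $\ell(v_n)$ does too. Since $\ell$ is Fredholm, a further subsequence of $v_n$ converges, and its limit is a zero of $\F$. Thus the maps $\F_{n,t}$ are bounded away from zero on $\partial D$ for large $n$. This proves the first assertion. It also shows that a small change of $\p$ does not affect the class, so we may assume that $M(\s)$ is regular.

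If $v_n\to v$ as above, then $d\F_{n,t_n}(v_n)\to d\F(v)$ in norm, because $d\cQ(v)$ is compact. So for large $n$ every $\F_{n,t}$ is transverse to zero on $D$. Their derivatives are compact perturbations of $0_{\cH}\oplus\ell$. Their zero sets therefore form a bordism in the middle group of \eqref{PT}, from $M(\s)$ to the zero set of $\F_{n,1}$. The latter lies in $\cV_n$, and is the Pontryagin manifold of the map of pairs.
\end{proof}

From now on we identify $\Pi(X,\xi,\s)$ with $\Omega_{d(\s)}(\B;L)$, and $\Psi$ with \eqref{class}.

\begin{rem}\label{closed}
For a closed connected manifold the approximations are $S^1$-equivariant \cite{BF}, and the quotient of the free part of $\cV_n$ approximates $\B$. The Pontryagin--Thom collapse on this free part defines a homomorphism
\[
PT:\Omega_{d(\s)}(\B;L)\to\Pi .
\]
If all solutions are irreducible and regular, the proof of Proposition \ref{approx} shows that $PT[M(\s)]=BF(X,\s)$. If $b^+\ge b_1+2$, then $PT$ is bijective. Indeed, the dimension of the fixed set of $\cV_n$ is then at least two less than that of the fixed set of $\cW_n$. So generic equivariant maps and homotopies have all their zeros in the free part, where they can be made transverse.
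\end{rem}

\section{Properties}

\subsection{Recovery of the earlier invariants}
\begin{proof}[Proof of Theorem \ref{main}]
Existence and invariance were proved in Section 3. If $b_3(X)=0$, we may take for $V$ the weighted Coulomb slice $\ker d^{*,\kappa}$ of \cite[Section 3.2]{Iida}. Iida approximates the map $(\F,d^{*,\kappa})$ on $\Con_\kappa$. Its second component is linear and onto, so it has the same class as the restriction of $\F$ to the slice. This class is $\Psi$.

If $d(\s)=0$, then $\Omega_0(\B;L)=\Z$, since $\B$ is connected and $\ind L$ is orientable \cite{KM97}. The class $[M(\s)]$ is the signed count that defines $\mathfrak m(X,\xi,\s)$.
\end{proof}

\subsection{Gluing formula}
We use the dilation of Mrowka and Rollin \cite[Section 2.1]{MR}. Choose $\theta$ so that $\omega=\omega_0$ on a collar $[1,1+\epsilon)\times Y$ in $W$. Fix a conical structure on $X^+$ for this $\theta$, for which all $M(\s)$ are regular.

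In a suitable collar of $Y'$ we have $\omega=\omega|_{TY'}+d(t\theta')$, where $\theta'$ is a contact form for $\xi'$. This form is symplectic for all $t\ge0$. The substitution $t=(s^2-1)/2$ turns it into an end as in Section \ref{geom}. Attach this end to $W$ along $Y'$, and attach the cone $(0,1]\times Y$ along $Y$. On the result choose a compatible metric $\hat g$ which is $g_0$ on $(0,1]\times Y$ and is as in Section \ref{geom} near infinity. Choose a smooth function $\hat\sigma$ which equals $s$ on $(0,1]\times Y$ and near infinity, and which exceeds $1$ outside $(0,1]\times Y$. For $R\ge2$ put
\[
Z_R=X\cup\{\hat\sigma\ge1/R\}.
\]
On the second piece we use $R^2\hat g$, $R^2\omega$, $\sigma=R\hat\sigma$ and the canonical perturbation. Then $K_R\subset Z_R$ is identified with $K_R\subset X^+$. The $Z_R$ form a path of structures on $X'^+$, so their groups $\Omega_*(\B;L)$ are identified with each other.

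For non-positive $\s'$ the family $Z_R$ is uniform. Conditions (U1) and (U2) follow by scaling. For (U3), choose $B_1$ independently of $R$, trivial outside the interior of $W$, and with relative Chern class dual to a cycle $e$ of non-positive area. Then $\|F_{B_1}\|$ is scale invariant, and
\[
\int iF_{B_1}\wedge R^2\omega=2\pi R^2\,[\omega]\cdot e\le0 .
\]

Let $\chi_R=\chi(\sigma/R)$, where $\chi=1$ on $[0,\frac12]$ and $\chi$ has compact support in $[0,1)$. Define $\iota_R(\gamma_0+v)=\gamma_0+\chi_Rv$. This takes configurations for $\s$ on $X^+$ to configurations for $\iota\s$ on $Z_R$. It commutes with $\Gamma$, and so gives a map $\iota_R:\cV\to\B(Z_R)$. For configurations $\gamma_n$ on $Z_{R_n}$, with $R_n\to\infty$, we write
\[
\gamma_n\Rightarrow\gamma\quad\text{if}\quad\|\gamma_n-\iota_{R_n}\gamma\|_{L^2_l}\to0 .
\]
By (U1), the Sobolev and elliptic constants below do not depend on $R$.

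\begin{lem}\label{linear}
Suppose that $\gamma_n\Rightarrow\gamma$.
\begin{enumerate}
\item Let $j$ be a linear map from $\R^m$ to compactly supported sections, such that $L_\gamma+j$ is onto. Let $q:L^2_l(K_r)\oplus\R^m\to\R^{d(\s)+m}$ be bounded, linear, and bijective on $\ker(L_\gamma+j)$. Then $(L_{\gamma_n}+j,q)$ is invertible for large $n$, with uniformly bounded inverse.
\item The operators $\delta^*_{\gamma_n}\delta_{\gamma_n}$ have uniformly bounded inverses for large $n$. If also $\gamma_n'\Rightarrow\gamma$, there are gauge transformations $u_n$ with $u_n\gamma_n'\Rightarrow\gamma$ and $\delta_{\gamma_n}^*(u_n\gamma'_n-\gamma_n)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Outside a fixed $K_{r'}$, the differences $\gamma_n-\gamma_0$ are uniformly small. So \eqref{semi} holds for $L_{\gamma_n}$ with constants independent of $n$. Suppose that $(L_{\gamma_n}+j,q)v_n\to0$ for unit vectors $v_n$. A subsequence converges weakly on compact sets to an element of $\ker(L_\gamma+j)\cap\ker q=0$. Rellich's lemma and \eqref{semi} then give $v_n\to0$, a contradiction. So the operators in (1) are uniformly bounded below.

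The index of $L_{\gamma_n}$ is $d(\iota\s)$, by Proposition \ref{fredholm} or, if $X'$ is closed, by the Atiyah--Singer theorem. It equals $d(\s)$, because $\Phi_0$ has no zero on $W$. The operators in (1) thus have index zero, which proves (1).

Outside $K_{r'}$ we have $|\Phi_n|\ge\frac12$. So the bound $\|f\|\le C\|\delta_{\gamma_n}f\|$ from the proof of Proposition \ref{fredholm} is uniform. This gives the first part of (2). The second follows from the contraction principle, applied to the equation $\delta^*_{\gamma_n}(e^f\gamma_n'-\gamma_n)=0$.
\end{proof}

We now define $\iota_*$. Take a compact family of points $\gamma$ of $\cV$, with a stabilization $j$ whose values are supported in a fixed compact set. For $(v,x)\in\ker(L_\gamma+j)$ we have $(L_{\iota_R\gamma}+j)(\chi_Rv,x)\to0$ as $R\to\infty$. By Lemma \ref{linear}(1), $L_{\iota_R\gamma}+j$ is onto for large $R$, and $(\chi_Rv,x)$ is within $o(1)$ of its kernel. This holds uniformly over the family and over unit vectors. Cutting off and projecting in $L^2$ therefore gives an almost isometric isomorphism
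\[
\varepsilon_R:\ker(L_\gamma+j)\to\ker(L_{\iota_R\gamma}+j).
\]
It is continuous in $R$. For large $R$ its stable homotopy class does not depend on $j$, as one sees from the homotopy $j\oplus tj'$. Applying $(\iota_R,\varepsilon_R)$ to cycles and bordisms, we get a $\pi_*^{st}$-linear map
\[
\iota_*:\Omega_*(\B(X^+);L)\to\Omega_*(\B(X'^+);L).
\]
It is determined by the family $T\subset\cV$. On fundamental groups, $\iota_R$ induces the extension by zero $H^1(X,\partial X;\Z)\to H^1(X',\partial X';\Z)$. If $X'$ is closed, the map in Theorem \ref{gluing} is the composite of this one with $PT$.

\begin{proof}[Proof of Theorem \ref{gluing}]
We compare the moduli spaces and their framings for large $R$.

\emph{Step 1: the gluing map.} Let $\iota\s=\s'$, and let $\gamma\in\cS$ be a solution for $\s$. Put $H_\gamma=\ker L_\gamma$, and let $q_\gamma(v)$ be the $L^2$ projection of $\chi_rv$ to $H_\gamma$. By compactness we can fix $r$ so that $q_\gamma$ is bijective on $H_\gamma$ for every $\gamma$. Consider on $Z_R$ the equations
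\[
\F(\iota_R\gamma+v)=0,\qquad\delta^*_{\iota_R\gamma}v=0,\qquad q_\gamma(v)=0 .
\]
Their linear part has a uniformly bounded inverse, by Lemma \ref{linear}(1). Its derivative in $\gamma$ and the quadratic part $Q$ are uniformly bounded. The constant part $\F(\iota_R\gamma)$ tends to zero together with its derivative in $\gamma$. This is because $\F$ vanishes identically along the solutions and multiplication by $\chi_R$ tends strongly to the identity. All estimates are taken over a compact fundamental domain for $\Gamma$.

The contraction principle gives a unique small solution $v_R(\gamma)$. It is smooth and $\Gamma$-equivariant in $\gamma$, and $v_R\to0$ in $C^1$. Put $\gamma_R=\iota_R\gamma+v_R(\gamma)$. We obtain
\[
G_R:M(\s)\to M(Z_R,\s'),\qquad[\gamma]\mapsto[\gamma_R].
\]

\emph{Step 2: framings.} Along the homotopy $\iota_R\gamma+tv_R(\gamma)$ the operator $L$ is onto, by Lemma \ref{linear}(1). Cutting off and projecting identifies $H_\gamma$ with its kernel. At $t=0$ this identification is $\varepsilon_R$. In particular $\gamma_R$ is regular.

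A tangent vector to the solutions in $\cS$ has the form $w+\delta_\gamma f$, with $w\in H_\gamma$. The derivative of $\gamma\mapsto\gamma_R$ sends it to
\[
\chi_Rw+\delta_{\gamma_R}(\chi_Rf)+o(1)\|w\|.
\]
By Lemma \ref{linear}(2), the projection to $\ker\delta^*_{\gamma_R}$ along the gauge orbit is uniformly bounded, and it moves $\chi_Rw$ by $o(1)\|w\|$. So $dG_R(w)=\chi_Rw+o(1)\|w\|$. Thus $G_R$ is a local diffeomorphism, and $dG_R$ is linearly homotopic, through isomorphisms, to the identification at $t=1$. It follows that $M(\s)$, with the map $G_R$ and the framing pulled back by it, represents $\iota_*[M(\s)]$.

\emph{Step 3: local coordinates.} Fix a solution $\gamma$ for $\s$. Suppose that $w\in H_\gamma$ is tangent to the gauge orbit on every $K_r$. Then $w=\delta_\gamma f$ globally. Since $|\Phi|\to1$, we have $f\in L^2_1$, and so $w=0$. Hence, for large $r$, the space $H_\gamma$ injects into the tangent space of the Hilbert manifold of irreducible configurations on $K_r$ modulo gauge \cite[Section 9]{KM07}. So there is a smooth gauge-invariant function $q$ of the restriction to $K_r$, defined near $\gamma$ and with values in $\R^{d(\s)}$, which restricts to a chart of $M(\s)$. By Step 1, $q\circ G_R\to q$ in $C^1$. For large $R$, therefore, $q\circ G_R$ is injective on a fixed neighborhood of $[\gamma]$, and its image contains a fixed neighborhood of $q(\gamma)$.

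\emph{Step 4: injectivity.} We claim that $G_R$ is injective on any given finite union of the $M(\s)$ when $R$ is large. Otherwise there are pairs of distinct points with the same image under $G_{R_n}$, where $R_n\to\infty$. We may assume that they converge to $[\gamma]$ and $[\gamma']$. The isomorphisms relating the two glued solutions subconverge on compact sets, since their logarithmic derivatives are differences of the connections. The limit takes $\gamma$ to $\gamma'$. On the end it equals $\alpha'/\alpha$, which tends to $1$. So the two relative $\spinc$ structures agree, and $[\gamma]=[\gamma']$. This contradicts Step 3.

\emph{Step 5: surjectivity.} Let $\gamma_n'$ be solutions for $\s'$ on $Z_{R_n}$, where $R_n\to\infty$. We claim that a subsequence lies in $G_{R_n}(M(\s))$ for a single $\s\in\iota^{-1}(\s')$. By Corollary \ref{compact}, Theorem \ref{decay} and the volume bound in (U2), we may assume that $\gamma_n'\Rightarrow\gamma$, where $\gamma\in\Con_\kappa$ is a solution for such an $\s$. Choose $f$ with $e^f\gamma\in\cS$ and apply $e^{\chi_{R_n}f}$ to $\gamma_n'$. We may then assume that $\gamma\in\cS$.

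By Step 3 there are glued solutions $\gamma_n\Rightarrow\gamma$ with $q(\gamma_n)=q(\gamma'_n)$. By Lemma \ref{linear}(2) we can arrange that $w_n=\gamma_n'-\gamma_n$ tends to zero and satisfies $\delta^*_{\gamma_n}w_n=0$. Then
\[
L_{\gamma_n}w_n=-(Q(w_n),0),\qquad dq|_\gamma(w_n)=o(\|w_n\|_{L^2_l}).
\]
Lemma \ref{linear}(1) forces $w_n=0$ for large $n$, which proves the claim.

\emph{Step 6: conclusion.} Suppose that the $\s\in\iota^{-1}(\s')$ with $M(\s)\ne\emptyset$ formed an infinite list $\s_1,\s_2,\dots$. Choose $R_n\to\infty$ such that $G_{R_n}$ is injective on $\coprod_{i\le n}M(\s_i)$. Points of $G_{R_n}(M(\s_n))$ would then contradict Step 5. So the list is finite, and Steps 2, 4 and 5 show that for large $R$
\[
G_R:\coprod_{\iota\s=\s'}M(\s)\to M(Z_R,\s')
\]
is a diffeomorphism onto a regular moduli space. By Step 2, $[M(Z_R,\s')]=\sum\iota_*[M(\s)]$. If $X'$ is closed, Theorem \ref{decay} shows that there is no reducible solution for large $R$, and Remark \ref{closed} completes the proof.
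\end{proof}

\subsection{Fillings and connected sums}
\begin{proof}[Proof of Corollary \ref{consequences}]
For (1), regard the filling as a cobordism from the empty set.

In (2) we have $H_3(X',X)=H_4(X',X)=0$. So $H_3(X)\to H_3(X')$ is bijective and $H_2(X)\to H_2(X')$ is injective. By duality, $\iota_R$ is a weak equivalence and $\iota$ is injective. Now apply Theorem \ref{gluing}.

The moduli space of a disjoint union is the product, with the product framing. Attaching a Weinstein 1-handle gives (3).

For (4), write $X_1\#X_2=(X_1\#D^4)\natural X_2$, with the standard contact structure on $\partial D^4$. By \cite[Theorems 1.2 and 1.3]{Iida}, the invariant of $X_1\#D^4$ is $\pm\widetilde{BF}(X_1,\s_1)$. Now apply (3).
\end{proof}

\begin{rem}
Non-positivity cannot be dropped from Theorem \ref{gluing}. Take $X=\emptyset$, let $W$ be the blow-up of $D^4$, and let $e$ be the exceptional class. Then $\s_\omega+e$ is not in the image of $\iota$, but its invariant is $\pm1$ by (4).
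\end{rem}

\subsection{Comparison with the invariant of closed 4-manifolds}
Let $X$ be connected, let $W$ be a cap, and put $X'=X\cup W$. The configuration space of $X'$ is weakly equivalent to $T'\times\CP^\infty$, where $T'$ is the Picard torus. The projection to $\CP^\infty$ classifies the base point fibration, and we place the base point in $W$. Removing the terms of order zero from $L$ shows that
\[
\ind L\cong I'\boxtimes\mathcal O(1)
\]
as stable real bundles. Here $I'\in K(T')$ is the index of the family of Dirac operators for $\iota\s$. Its complex rank is
\begin{equation}\label{rank}
n=\tfrac12\bigl(d(\s)+1-b_1(X')+b^+(X')\bigr).
\end{equation}

The elements of $\Gamma$ equal $1$ at the base point. So $\iota_R|_T$ is homotopic to $(i,\mathrm{const})$, where $i:T\to T'$ is the natural map. Put $I=i^*I'$. Then $\varepsilon_R$ identifies $\Pi(X,\xi,\s)$ with $\Omega_d(T;I)$, where $d=d(\s)$. The map $\iota_*$ becomes the push-forward
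\begin{equation}\label{push}
\Omega_d(T;I)\to\Omega_d\bigl(T'\times\CP^\infty;I'\boxtimes\mathcal O(1)\bigr),
\end{equation}
followed by $PT$.

Let $a_i$ be a basis of $H^1(X,\partial X;\Z)$, with dual basis $x_i$ of $H^1(T;\Z)$. The families index theorem gives $\mathrm{ch}\,I=\int_{X'}\hat A\exp(\frac12c_1(\iota\s)+\sum a_ix_i)$, that is,
\begin{equation}\label{ch}
\mathrm{ch}\,I=n\pm\frac12\sum_{i<j}\langle c_1(\s)a_ia_j\rangle\,x_ix_j\pm\sum_{i<j<k<m}\langle a_ia_ja_ka_m\rangle\,x_ix_jx_kx_m .
\end{equation}
The brackets denote evaluation on $[X,\partial X]$.

\begin{proof}[Proof of Theorem \ref{faithful}]
Every closed connected contact 3-manifold has a simply connected cap that contains a symplectic torus of square zero \cite[Theorem 1.13]{EMM}. If $\partial X$ has $k$ components, we first join them by $k-1$ Weinstein 1-handles. Seen from the cap these are 3-handles. So $\partial X$ also has a connected, simply connected cap with such a torus.

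Take the symplectic sum of this cap with the elliptic surface $E(m)$ along a fiber \cite{Gom}. The result $W$ is simply connected, because the complement of a fiber in $E(m)$ is. The exact sequence of the pair $(X',W)$ shows that $i:T\to T'$ is an isomorphism and that $\iota$ is injective. So the sum in Theorem \ref{gluing} has a single term.

The symplectic sum increases $b^+(X')$ by $2m$, and hence increases $n$ by $m$. By \eqref{rank}, $n$ depends on $\s$ only through $d$. Thus we can choose $m$ so that $n$ is divisible by any prescribed positive integer and $b^+(X')\ge b_1(X')+2$. Then $PT$ is bijective, and it remains to split \eqref{push}.

Let $S$ be the union of $T\times\{\mathrm{pt}\}$ and the $(d+1)$-skeleton of $T\times\CP^\infty$. Restricting to $S$ does not change the target of \eqref{push}. Put $\zeta=I\boxtimes(\mathcal O(1)-1)$. If the spherical fibration of $\zeta|_S$ is stably trivial, the projection $S\to T$ induces a map back to $\Omega_d(T;I)$. Its composite with \eqref{push} is an automorphism, which gives the splitting. We check this triviality in the two cases.

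If $b_3(X)\le1$, then $I$ is trivial and $\zeta=n(\mathcal O(1)-1)$. Choose $n$ divisible by the order of $J(\CP^{d+1})$. This group of stable fiber homotopy classes of sphere bundles is finite \cite{Ati}.

If $d\le2$, choose $n$ even. The bundle $\zeta|_S$ is pulled back from the complex $S/T$, which has dimension at most three. The cohomology of $S/T$ injects into that of $S$, because $T$ is a retract. Since $c_1(\zeta)=n\,c_1(\mathcal O(1))$ is even, the bundle over $S/T$ is spin. It is therefore trivial as a stable real bundle.
\end{proof}

\begin{rem}
The group $K(T)$ is torsion free. So the first case of the proof applies, for all $b_3(X)$ and $d$, to every $\s$ for which the cup products in \eqref{ch} vanish.
\end{rem}

\subsection{Examples}
Let $\eta\in\pi_1^{st}$ and $\nu\in\pi_3^{st}\cong\Z/24$ be the Hopf classes. Recall that $\eta^3=12\nu$, and that $\widetilde{BF}(K3)=\eta$ for the spin structure \cite[Proposition 4.4]{Bau}. Iida's non-vanishing theorem for connected sums \cite[Theorem 1.4]{Iida} acquires a condition when $b_3>0$. It is the relative form of a condition used by Ishida and Sasahira \cite{IS} for closed manifolds.

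\begin{prop}
Let $(X,\omega)$ be a connected weak symplectic filling, and let $k\in\{1,2\}$. Give $X\#kK3$ the sum of $\s_\omega$ and the spin structures. Its invariant is nonzero if and only if $\langle c_1(\s_\omega)aa'\rangle\equiv0\pmod4$ for all $a,a'\in H^1(X,\partial X;\Z)$.
\end{prop}
\begin{proof}
By Corollary \ref{consequences} the invariant is $\eta^k\pt\in\Omega_k(T;I)$. By \eqref{ch} the condition says that $w_2(I)=0$. If it holds, a spin structure on $I$ maps this class to the nonzero element of $\Omega^{\mathrm{Spin}}_k$. If it fails, $w_2(I)$ is nonzero on some 2-torus in $T$, and Lemma \ref{kill} gives $\eta\pt=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stronger}]
Write $F=T^2\setminus\mathring D^2$ and $X_0=\Sigma\times F$. By Eliashberg and Thurston \cite{ET}, the foliation of $\partial X_0=\Sigma\times S^1$ by copies of $\Sigma$ is a $C^0$ limit of positive contact structures. Choose one of them, $\xi$, on which the area form $\omega_\Sigma$ is positive.

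Let $a_1,a_2$ be closed 1-forms, compactly supported in the interior of $F$, that represent a basis of $H^1(F,\partial F;\Z)=H^1(X_0,\partial X_0;\Z)$. For any closed 1-forms $y_1,y_2$ on $\Sigma$, the form
\[
\omega=\omega_\Sigma+t\,\omega_F+y_1\wedge a_1+y_2\wedge a_2
\]
is symplectic for large $t$, and it weakly fills $\xi$. All these forms are connected through weak fillings, so they have the same $\s_\omega$.

\emph{The invariant of $X$.} Let
\[
0\ne e\in H^2(X_0,\partial X_0)\cong\Z[\Sigma]\oplus\bigl(H_1(\Sigma)\otimes H_1(F)\bigr).
\]
Unless $e=k[\Sigma]$ with $k>0$, one of the forms above has $[\omega]\cdot e<0$. In the remaining case, $d(\s_\omega+e)=e^2+c_1(\s_\omega)\cdot e=-4k<0$. By Corollary \ref{consequences}(1), the invariant of $X_0$ is $\pm\pt$ for $\s_\omega$ and zero otherwise. Similarly $BF(K3,\mathfrak t)=0$ unless $\mathfrak t$ is the spin structure: apply Theorem \ref{gluing}, with empty $X$, to a K\"ahler form and to its negative.

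Let $\s$ be the sum of $\s_\omega$ and the three spin structures. By Corollary \ref{consequences}(4), we have $\Psi(X,\xi,\mathfrak t)=0$ for $\mathfrak t\ne\s$, and
\[
\Psi(X,\xi,\s)=\eta^3\pt\in\Omega_3(T;I).
\]
Here $T$ is a 2-torus. The class $a_1a_2$ is dual to $\pm[\Sigma]$, and $\langle c_1(\s),[\Sigma]\rangle=-4$. By \eqref{ch}, $c_1(I)=\pm2x_1x_2$. So $I$ is trivial as a stable real bundle, and $\pi_3^{st}\pt$ is a direct summand of $\Omega_3(T;I)$ isomorphic to $\pi_3^{st}$. Hence $\Psi(X,\xi,\s)\ne0$.

\emph{The invariants of the cappings.} Let $W$ be any cap. By Theorem \ref{gluing}, it suffices to show that $\eta^3\pt$ vanishes in the target of \eqref{push}.

If $n$ is odd, then $I'\boxtimes\mathcal O(1)$ has $w_2\ne0$ on $\{\mathrm{pt}\}\times\CP^1$. Lemma \ref{kill} gives $\eta\pt=0$.

If $n$ is even, map the stably parallelizable manifold $P=T\times\CP^1$ to $T'\times\CP^\infty$ by $i$ and the inclusion. The twisting bundle pulls back to $\zeta=I\boxtimes\mathcal O(1)$. With $h=c_1(\mathcal O(1))$, we have
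\[
c_1(\zeta)=c_1(I)+nh\equiv0\pmod2,\qquad p_1(\zeta)=2\,\mathrm{ch}_2(\zeta)=\pm4\,x_1x_2h .
\]
So $\zeta$ is spin, and is trivial as a stable real bundle outside a 4-disc. A generator of $\pi_3(SO)$ has $p_1=\pm2$, so the clutching function of $\zeta$ is twice a generator. Since $J:\pi_3(SO)\to\pi_3^{st}$ is onto, Lemma \ref{kill} gives $2\nu\pt=0$. Therefore $\eta^3\pt=12\nu\pt=0$.
\end{proof}

\begin{thebibliography}{EMM}

\bibitem[AR]{AR} A.~Abbondandolo and T.~O.~Rot, \emph{On the homotopy classification of proper Fredholm maps into a Hilbert space}, arXiv:1610.07039.

\bibitem[At]{Ati} M.~F.~Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem[Ba]{Bau} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. \textbf{155} (2004), 21--40.

\bibitem[BF]{BF} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

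\bibitem[Ec]{Ech} M.~Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1808.06564.

\bibitem[ET]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[EMM]{EMM} J.~B.~Etnyre, H.~Min and A.~Mukherjee, \emph{On 3-manifolds that are boundaries of exotic 4-manifolds}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1901.07964.

\bibitem[Go]{Gom} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[Ii]{Iida} N.~Iida, \emph{A Bauer--Furuta type refinement of Kronheimer--Mrowka's invariant for 4-manifolds with contact boundary}, Algebr. Geom. Topol. \textbf{21} (2021); arXiv:1906.07938.

\bibitem[IKT]{IKT} N.~Iida, H.~Konno and M.~Taniguchi, \emph{A note on generalized Thurston--Bennequin inequalities}, arXiv:2207.00229.

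\bibitem[IMT]{IMT} N.~Iida, A.~Mukherjee and M.~Taniguchi, \emph{An adjunction inequality for the Bauer--Furuta type invariants, with applications to sliceness and 4-manifold topology}, arXiv:2102.02076.

\bibitem[IT]{IT} N.~Iida and M.~Taniguchi, \emph{Seiberg--Witten Floer homotopy contact invariant}, arXiv:2010.02132.

\bibitem[IS]{IS} M.~Ishida and H.~Sasahira, \emph{Stable cohomotopy Seiberg--Witten invariants of connected sums of four-manifolds with positive first Betti number}, arXiv:0804.3452.

\bibitem[KM1]{KM97} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Monopoles and contact structures}, Invent. Math. \textbf{130} (1997), 209--255.

\bibitem[KM2]{KM07} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[Li]{Lin} F.~Lin, \emph{Indefinite Stein fillings and $\mathrm{Pin}(2)$-monopole Floer homology}, arXiv:1907.07566.

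\bibitem[MR]{MR} T.~S.~Mrowka and Y.~Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. \textbf{6} (2006), 1--69.

\bibitem[Ta]{Tau} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822; \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}
\end{document}
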